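\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\weaklyto}{\rightharpoonup}
\newcommand{\WOT}{\overset{\mathrm{WOT}}{\to}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Penalty approximations and subdifferentials of the obstacle problem without capacity theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alphonse and Wachsmuth proved that the derivatives of penalised obstacle problems accumulate, in the weak operator topology, at elements of the strong-weak Bouligand subdifferential of the solution map of the obstacle problem. We give a short, self-contained proof that uses only textbook facts about Sobolev and Hilbert spaces. It needs no capacities, no capacitary measures and no characterisation of the subdifferential. Instead, we write down points of differentiability whose contact sets are finite unions of balls. The proof also removes the continuity assumptions on the obstacle and on the solution.
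\end{abstract}

\section{Introduction}
The obstacle problem
\begin{equation}\label{eq:VI}
u\in\U:=\{v\in H^1_0(\Omega): v\le\psi\},\qquad \dual{f+\Delta u}{v-u}\le 0\quad\forall v\in\U,
\end{equation}
is often replaced, both in analysis and in computations, by the penalised equation
\begin{equation}\label{eq:pde}
u_\rho\in H^1_0(\Omega),\qquad -\Delta u_\rho+\Lambda_\rho(u_\rho-\psi)=f_\rho .
\end{equation}
Let $S,S_\rho\colon H^{-1}(\Omega)\to H^1_0(\Omega)$ be the two solution maps. As $\rho\to0$, the maps $S_\rho$ converge to $S$, and one would like to know what becomes of their derivatives. Since $S$ is not differentiable everywhere, the answer involves a generalised derivative.

\begin{defn}\label{defn:B}
For operators in $\mathcal L(H^{-1}(\Omega),H^1_0(\Omega))$, the notation $L_i\WOT L$ means that $L_id\weaklyto Ld$ for every $d\in H^{-1}(\Omega)$. Let $F_S$ be the set of G\^ateaux differentiability points of $S$. The \emph{strong-weak Bouligand subdifferential} $\partial_B^{sw}S(f)$ consists of all $L$ for which there are $g_i\in F_S$ with $g_i\to f$ in $H^{-1}(\Omega)$ and $S'(g_i)\WOT L$.
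\end{defn}

\begin{ass}[Standing assumption]\label{ass:data}
The set $\Omega\subset\R^n$, $n\ge2$, is open and bounded, and $\psi\in H^1(\Omega)$ satisfies $\min(0,\psi)\in H^1_0(\Omega)$.
\end{ass}

The usual penalty terms have the form
\begin{equation}\label{eq:examples}
\Lambda_\rho(v)=\frac1\rho\, m_\rho(\rho\bar\lambda+v),
\end{equation}
where $\bar\lambda\in L^2(\Omega)$ and $m_\rho\colon\R\to\R$ is convex, vanishes on $(-\infty,-c\rho]$ and has slope one on $[c\rho,\infty)$ for a fixed $c\ge0$. For example, $m_\rho$ may be $\max(0,\cdot)$ or its Huber regularisation. For these penalties the result reads as follows.

\begin{theorem}\label{thm:intro}
Let Assumption~\ref{ass:data} hold and let $\Lambda_\rho$ be given by \eqref{eq:examples}. Suppose that $f_\rho\to f$ in $H^{-1}(\Omega)$ and that $S_\rho$ is G\^ateaux differentiable at $f_\rho$, which is automatic if $m_\rho\in C^1(\R)$. Then a subsequence satisfies $S_\rho'(f_\rho)\WOT L$ for some $L\in\partial_B^{sw}S(f)$.
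\end{theorem}

We prove this for an abstract class of penalties in Theorem~\ref{thm:main}. That theorem is due to Alphonse and Wachsmuth \cite[Theorem~4.6]{AW}, under the additional hypotheses listed in Remark~\ref{rem:hyp}. Their proof, the only one we know of, has three stages. The compactness theorem for capacitary measures \cite{DMM} represents the limit by a measure $\mu$. Results on convergence in capacity \cite{W} and on fine supports \cite{HW1} are then used to show that $\mu$ vanishes on the inactive set and is infinite on the strictly active set. Finally, the characterisation of $\partial_B^{sw}S(f)$ by Rauls and Wachsmuth \cite[Theorem~5.6]{RW} is applied.

We use none of these results, because we never identify the limit. For fixed $\rho$, the derivative is $L_V:=(-\Delta+V)^{-1}$ with a \emph{bounded} potential $V\ge0$. Given such a $V$ and any $y\in\U$, we construct points $g_h\in F_S$ with $S'(g_h)\WOT L_V$ and
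\begin{equation}\label{eq:key}
\limsup_{h\to0}\norm{g_h-f}_{H^{-1}}\le \norm{y-u}_{H^1_0}+\Big(\int_\Omega V(\psi-y)^2\dx\Big)^{1/2}+\dual{\xi}{L_V\xi}^{1/2},
\end{equation}
where $u=S(f)$ and $\xi=f+\Delta u$. With $y=\min(u_\rho,\psi)$, one energy estimate for \eqref{eq:pde} shows that the right-hand side tends to zero with $\rho$. The theorem then follows straight from Definition~\ref{defn:B}.

Several ingredients come from earlier work. The penalty framework and the use of the tangent inequality in \eqref{eq:convex} are from \cite{AW}. The idea of reaching elements of $\partial_B^{sw}S(f)$ through Dirichlet problems on varying domains, realised at points of strict complementarity, is that of \cite{RW}. Lemma~\ref{lem:holes} is a version of the homogenisation theorem of Cioranescu and Murat \cite{CM}, and we prove it by their method of oscillating test functions. Holes chosen cube by cube appear in \cite{DMMa}, and homogenisation was applied to the limiting normal cone of the obstacle problem in \cite{HW2}. Our contribution is the estimate \eqref{eq:key} and the observation that it suffices.

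\begin{remark}[On the hypotheses]\label{rem:hyp}
In \cite{AW} it is assumed that $\psi\in C(\bar\Omega)\cap H^1(\Omega)$, with $\psi\in H^1_0(\Omega)$ or $\psi>0$ on $\partial\Omega$. Either alternative implies $\min(0,\psi)\in H^1_0(\Omega)$. It is also assumed there that $S(f)\in C(\bar\Omega)$ with zero boundary values, and the conditions on the penalty are stronger than our Assumption~\ref{ass:pen}. Thus Theorem~\ref{thm:main} contains \cite[Theorem~4.6]{AW}.
\end{remark}

\section{The abstract penalty and its properties}\label{sec:pen}

\subsection{Setup}
We write $\norm{v}:=\norm{\nabla v}_{L^2}$ for the norm of $H^1_0(\Omega)$ and $\norm{\cdot}_*$ for the dual norm, so that $-\Delta$ is an isometry. Pointwise relations are understood almost everywhere, and $v^\pm:=\max(0,\pm v)$. Recall that $v\mapsto v^+$ is continuous on $H^1(\Omega)$, and that a function in $H^1(\Omega)$ lying between $0$ and an element of $H^1_0(\Omega)$ belongs to $H^1_0(\Omega)$.

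Since $S(f)$ is the projection of $(-\Delta)^{-1}f$ onto the nonempty closed convex set $\U$, the map $S$ is $1$-Lipschitz. Throughout the paper we fix $f\in H^{-1}(\Omega)$ and put
\[
u:=S(f),\qquad \xi:=f+\Delta u .
\]
Choosing $v=u-z$ in \eqref{eq:VI} shows that $\xi\ge0$, that is, $\dual{\xi}{z}\ge0$ for all $z\ge0$. For $0\le V\in L^\infty(\Omega)$, the operator $L_V=(-\Delta+V)^{-1}\colon H^{-1}(\Omega)\to H^1_0(\Omega)$ has norm at most $1$.

The parameter $\rho$ runs through a null sequence in $(0,1]$, and the penalty term is $\Lambda_\rho(v)(x):=\lambda_\rho(x,v(x))$.

\begin{ass}\label{ass:pen}
Each $\lambda_\rho\colon\Omega\times\R\to\R$ is a Carath\'eodory function. There are functions $k_\rho\le K_\rho$ and a constant $C$ with
\[
\norm{k_\rho}_{L^2}+\norm{K_\rho}_{L^2}\le C\rho
\]
such that, for a.a.\ $x$, the function $\lambda_\rho(x,\cdot)$ is convex, vanishes on $(-\infty,k_\rho(x)]$ and is affine with slope $1/\rho$ on $[K_\rho(x),\infty)$.
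\end{ass}

This is \cite[Assumption~2.1]{AW} without the conditions in $L^\infty(\Omega)$ and without the division into a smooth and a nonsmooth case. It holds for \eqref{eq:examples} with $k_\rho=-\rho(c+\bar\lambda)$ and $K_\rho=\rho(c-\bar\lambda)$.

\subsection{First properties}
Let $\lambda_\rho'$ be the right derivative of $\lambda_\rho$ in its second argument. Suppressing $x$, we have for all $r\in\R$
\begin{equation}\label{eq:convex}
\begin{gathered}
0\le\lambda_\rho'(r)\le\frac1\rho\chi_{\{r\ge k_\rho\}},\qquad
0\le\lambda_\rho(r)\le\lambda_\rho'(r)(r-k_\rho),\\
r\le K_\rho+\rho\lambda_\rho(r).
\end{gathered}
\end{equation}
Indeed, $\lambda'_\rho$ increases from $0$ to $1/\rho$, the tangent at $r$ lies below the graph at $k_\rho$, and $\lambda_\rho(r)=\lambda_\rho(K_\rho)+(r-K_\rho)/\rho$ for $r\ge K_\rho$.

In particular, $\Lambda_\rho$ is monotone and Lipschitz on $L^2(\Omega)$. The operator in \eqref{eq:pde} is therefore Lipschitz, and strongly monotone with constant $1$. Hence $S_\rho$ is well defined and $1$-Lipschitz. Given $f_\rho\in H^{-1}(\Omega)$, we set
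\[
u_\rho:=S_\rho(f_\rho),\qquad r_\rho:=u_\rho-\psi,\qquad V_\rho:=\lambda_\rho'(\cdot,r_\rho).
\]

\begin{lem}\label{lem:derivative}
Let Assumptions~\ref{ass:data} and~\ref{ass:pen} hold. If $S_\rho$ is G\^ateaux differentiable at $f_\rho$, then $S_\rho'(f_\rho)=L_{V_\rho}$. Differentiability is automatic if $\lambda_\rho(x,\cdot)\in C^1(\R)$ for a.a.\ $x$.
\end{lem}
\begin{proof}
Let $0\le d\in H^{-1}(\Omega)$, $t>0$ and $q_t:=(S_\rho(f_\rho+td)-u_\rho)/t$. Subtracting the two equations gives $q_t=L_{V^t}d$, where
\[
V^t:=\frac{\Lambda_\rho(r_\rho+tq_t)-\Lambda_\rho(r_\rho)}{tq_t}\in[0,1/\rho]
\]
on $\{q_t\ne0\}$ and $V^t:=V_\rho$ elsewhere. Testing with $q_t^-$ shows that $q_t\ge0$. As $\norm{q_t}\le\norm{d}_*$, every sequence $t\downarrow0$ has a subsequence along which $tq_t\to0$ a.e., and hence $V^t\to V_\rho$ a.e. By dominated convergence,
\[
q_t-L_{V_\rho}d=L_{V^t}\big((V_\rho-V^t)L_{V_\rho}d\big)\to0 \quad\text{in }H^1_0(\Omega).
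\]
The nonnegative $d$ span a dense subspace of $H^{-1}(\Omega)$, so the first claim follows. In the $C^1$ case the sign of $q_t$ is irrelevant, and the argument applies to every $d$.
\end{proof}

\subsection{Convergence results}
The next proposition controls the three terms on the right-hand side of \eqref{eq:key}.

\begin{prop}\label{prop:energy}
Let Assumptions~\ref{ass:data} and~\ref{ass:pen} hold and let $f_\rho\to f$ in $H^{-1}(\Omega)$. Then $u_\rho\to u$ in $H^1_0(\Omega)$. Moreover, $y_\rho:=\min(u_\rho,\psi)$ belongs to $\U$ and
\begin{equation}\label{eq:three}
\norm{y_\rho-u}\to0,\qquad \int_\Omega V_\rho(\psi-y_\rho)^2\dx\to0,\qquad \norm{L_{V_\rho}\xi}\to0 .
\end{equation}
\end{prop}
\begin{proof}
Put $\xi_\rho:=\Lambda_\rho(r_\rho)\ge0$ and $e_\rho:=\xi_\rho(r_\rho-k_\rho)\ge0$. By \eqref{eq:convex},
\begin{equation}\label{eq:xi}
\xi_\rho^2\le V_\rho e_\rho\le e_\rho/\rho .
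\end{equation}
Using $u\le\psi$, Young's inequality and \eqref{eq:xi}, we find
\[
\xi_\rho(u_\rho-u)\ge\xi_\rho r_\rho=e_\rho+\xi_\rho k_\rho\ge\frac{e_\rho}{2}-\frac{k_\rho^2}{2\rho}.
\]
Testing \eqref{eq:pde} with $u_\rho-u$ therefore gives
\begin{equation}\label{eq:energy}
\norm{u_\rho-u}^2+\frac12\norm{e_\rho}_{L^1}\le\dual{f_\rho+\Delta u}{u_\rho-u}+\frac{C^2\rho}{2}.
\end{equation}
Thus $\norm{u_\rho}$ and $\norm{e_\rho}_{L^1}$ are bounded, and \eqref{eq:convex} and \eqref{eq:xi} yield
\[
\norm{r_\rho^+}_{L^2}\le C\rho+\big(\rho\norm{e_\rho}_{L^1}\big)^{1/2}\to0 .
\]
Every weak accumulation point $v$ of $\{u_\rho\}$ consequently lies in $\U$, so that $\dual{\xi}{v-u}\le0$. Since $f_\rho+\Delta u\to\xi$, the right-hand side of \eqref{eq:energy} has nonpositive limit superior. We conclude that
\[
\norm{u_\rho-u}\to0,\qquad\norm{e_\rho}_{L^1}\to0,\qquad \xi_\rho=f_\rho+\Delta u_\rho\to\xi\ \text{ in }H^{-1}(\Omega).
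\]

From $0\le r_\rho^+\le(u_\rho-u)^+$ we get $y_\rho=u_\rho-r_\rho^+\in\U$, and $y_\rho\to u-(u-\psi)^+=u$ in $H^1_0(\Omega)$. Where $V_\rho>0$ we have $r_\rho\ge k_\rho$, hence $\psi-y_\rho=r_\rho^-\le|k_\rho|$. So the integral in \eqref{eq:three} is at most $C^2\rho$. Finally, by \eqref{eq:xi} the function $p:=L_{V_\rho}\xi_\rho$ satisfies
\[
\norm{p}^2=\int_\Omega(\xi_\rho p-V_\rho p^2)\dx\le\int_\Omega\big(\sqrt{V_\rho e_\rho}\,|p|-V_\rho p^2\big)\dx\le\frac14\norm{e_\rho}_{L^1}.
\]
Therefore $\norm{L_{V_\rho}\xi}\le\norm{\xi-\xi_\rho}_*+\frac12\norm{e_\rho}_{L^1}^{1/2}\to0$.
\end{proof}

\section{Dirichlet problems on perforated domains}\label{sec:holes}
A \emph{perforation} is a finite, possibly empty, union $T\subset\Omega$ of disjoint closed balls of positive radius. We put
\[
H_T:=\{v\in H^1_0(\Omega): v=0\text{ a.e.\ on }T\}.
\]
Elements of $H_T$ have zero trace on the spheres forming $\partial T$, so $C_c^\infty(\Omega\setminus T)$ is dense in $H_T$. For $d\in H^{-1}(\Omega)$, let $G_Td\in H_T$ be the solution of
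\[
\int_\Omega\nabla G_Td\cdot\nabla v\dx=\dual{d}{v}\qquad\forall v\in H_T .
\]
Then $\norm{G_Td}^2=\dual{d}{G_Td}$, and $G_T$ has norm at most $1$.

\subsection{Points of differentiability}
We first realise $G_T$ as a derivative of $S$ at a controlled distance from $f$. The proof begins with the classical balayage of $\xi$ onto $T$.

\begin{lem}\label{lem:points}
Let Assumption~\ref{ass:data} hold, let $T$ be a perforation and let $y\in\U$ satisfy $y=\psi$ on $T$. For every $\varepsilon>0$ there is $g\in F_S$ with
\[
S'(g)=G_T,\qquad \norm{g-f}_*\le\norm{y-u}+\norm{G_T\xi}+\varepsilon .
\]
\end{lem}
\begin{proof}
The function $p:=G_T\xi$ minimises $E(z):=\frac12\norm{z}^2-\dual{\xi}{z}$ over $H_T$. If $z\in H^1_0(\Omega)$ and $z\le0$ on $T$, then $z^+\in H_T$, and $\xi\ge0$ gives $E(z)\ge E(z^+)\ge E(p)$. Taking $z=p+tv$ and letting $t\downarrow0$, we see that $\eta:=\xi+\Delta p$ satisfies
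\begin{equation}\label{eq:eta}
\dual{\eta}{v}\le0\qquad\text{for all }v\in H^1_0(\Omega)\text{ with }v\le0\text{ on }T .
\end{equation}
Let $b:=\operatorname{dist}(\cdot,T\cup\partial\Omega)\in H_T$ and, for $\delta>0$, define
\[
g:=-\Delta(y-\delta b)+\eta+\delta\chi_T .
\]
Since $g-f=-\Delta(y-u-p)+\delta(\Delta b+\chi_T)$, we can fix $\delta$ so small that the asserted bound holds.

Consider a direction $d=-\Delta\varphi+\beta\chi_T$ with $\varphi\in C_c^\infty(\Omega\setminus T)$ and $\beta\in L^\infty(\Omega)$, and note that $G_Td=\varphi$. For small $|t|$ we have $|t\varphi|\le\delta b$ and $|t\beta|\le\delta$. Then $y_t:=y-\delta b+t\varphi$ lies in $\U$ and equals $\psi$ on $T$. Every $v\in\U$ thus satisfies $v-y_t\le0$ on $T$, and \eqref{eq:eta} gives
\[
\dual{g+td+\Delta y_t}{v-y_t}=\dual{\eta}{v-y_t}+\int_T(\delta+t\beta)(v-y_t)\dx\le0 .
\]
In other words, $S(g+td)=y_t=S(g)+tG_Td$ for small $|t|$.

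These directions form a dense subspace of $H^{-1}(\Omega)$. Indeed, a function $v\in H^1_0(\Omega)$ annihilated by all of them lies in $H_T$ and is orthogonal to $C_c^\infty(\Omega\setminus T)$, so it is zero. The maps $d\mapsto(S(g+td)-S(g))/t$ are $1$-Lipschitz and converge to $G_T$ on this subspace as $t\to0$. Hence they converge to $G_T$ at every $d$.
\end{proof}

\subsection{Replacing a potential by holes}
Next we approximate $L_V$ by operators $G_T$, following the method of \cite{CM}. We use radial test functions with constant Laplacian, so that no surface terms appear and the radii of the holes need not be computed.

\begin{lem}\label{lem:holes}
Let Assumption~\ref{ass:data} hold and let $0\le V\in L^\infty(\Omega)$. There are perforations $T_h$, $h>0$, with the following properties as $h\to0$.
\begin{enumerate}
\item[(i)] For every $s\in H^1(\Omega)$ there are $z_h\in H^1_0(\Omega)$ with $z_h=s$ on $T_h$ and
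\[
\limsup_{h\to0}\norm{z_h}^2\le\int_\Omega Vs^2\dx .
\]
\item[(ii)] $G_{T_h}\WOT L_V$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the cubes $Q=x_Q+(-h,h)^n$ with $x_Q\in2h\mathbb Z^n$ and $\bar Q\subset\Omega$. Let $B_Q$ be the open ball inscribed in $Q$, and set
\[
c_Q:=\frac1{|B_Q|}\int_QV\dx,\qquad W_h:=\sum_Qc_Q\chi_{B_Q}.
\]
The functions $W_h$ are uniformly bounded and have the same integral as $V$ over each $Q$. Testing with functions in $C_c(\Omega)$ shows that $W_h\to V$ weakly-$*$ in $L^\infty(\Omega)$.

On each ball $B_Q$ with $c_Q>0$ define
\[
w_h(x):=\Big(1-\frac{c_Q}{n}\int_{|x-x_Q|}^h\big(h^nt^{1-n}-t\big)\,\mathrm dt\Big)^+,
\]
and put $w_h:=1$ elsewhere. The integrand is positive on $(0,h)$ and, because $n\ge2$, it is not integrable at $0$. Hence $w_h$ is Lipschitz, $0\le w_h\le1$, and $T_h:=\{w_h=0\}$ is a perforation with one ball inside each of these $B_Q$. On the annulus $B_Q\setminus T_h$, differentiation gives $-\Delta w_h=c_Q$, and $\nabla w_h=0$ on $\partial B_Q$. By Green's formula on the annuli,
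\begin{equation}\label{eq:w}
\int_\Omega\nabla w_h\cdot\nabla v\dx=\int_\Omega W_hv\dx\qquad\text{for all }v\in W^{1,1}(\Omega)\text{ with }v=0\text{ on }T_h .
\end{equation}

(i) Let $z_h:=(1-w_h)s$. This function equals $s$ on $T_h$, restricts to an element of $H^1_0(B_Q)$ on each $B_Q$, and vanishes outside these balls. By the product rule and \eqref{eq:w},
\begin{align*}
\int_\Omega|\nabla(w_hs)|^2\dx&=\int_\Omega\big(w_h^2|\nabla s|^2+\nabla w_h\cdot\nabla(w_hs^2)\big)\dx\\
&\le\int_\Omega\big(|\nabla s|^2+W_hs^2\big)\dx .
\end{align*}
Since $w_hs=s-z_h$, this says that
\begin{equation}\label{eq:z}
\norm{z_h}^2\le2\int_\Omega\nabla s\cdot\nabla z_h\dx+\int_\Omega W_hs^2\dx .
\end{equation}
So $\norm{z_h}$ is bounded. Poincar\'e's inequality on the balls $B_Q$ gives $\norm{z_h}_{L^2}\le2h\norm{z_h}$, and therefore
\begin{equation}\label{eq:weak}
z_h=(1-w_h)s\weaklyto0\quad\text{in }H^1_0(\Omega).
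\end{equation}
Passing to the limit in \eqref{eq:z} proves (i).

(ii) Let $d\in H^{-1}(\Omega)$ and $p_h:=G_{T_h}d$. Every sequence $h\to0$ has a subsequence along which $p_h$ converges to some $p$, weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$. Given $\varphi\in C_c^\infty(\Omega)$, we test the equation for $p_h$ with $w_h\varphi\in H_{T_h}$ and use \eqref{eq:w} with $v=p_h\varphi$:
\begin{align*}
\dual{d}{w_h\varphi}&=\int_\Omega\big(w_h\nabla p_h\cdot\nabla\varphi+\varphi\nabla p_h\cdot\nabla w_h\big)\dx\\
&=\int_\Omega\big(w_h\nabla p_h\cdot\nabla\varphi+W_hp_h\varphi-p_h\nabla w_h\cdot\nabla\varphi\big)\dx .
\end{align*}
By \eqref{eq:weak} with $s=\varphi$, we have $w_h\varphi\weaklyto\varphi$ in $H^1_0(\Omega)$. With $s=1$, we get $w_h\to1$ and $\nabla w_h\weaklyto0$ in $L^2$. Each term in the last integral thus pairs a weakly convergent factor with a strongly convergent one, and in the limit
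\[
\dual{d}{\varphi}=\int_\Omega(\nabla p\cdot\nabla\varphi+Vp\varphi)\dx .
\]
Hence $p=L_Vd$, whichever subsequence was chosen.
\end{proof}

\section{Limits of the penalised derivatives}\label{sec:main}
The two lemmas of Section~\ref{sec:holes} combine to give the estimate announced in the introduction.

\begin{prop}\label{prop:key}
Let Assumption~\ref{ass:data} hold, let $0\le V\in L^\infty(\Omega)$ and let $y\in\U$. Then there are $g_h\in F_S$ such that $S'(g_h)\WOT L_V$ as $h\to0$ and \eqref{eq:key} holds.
\end{prop}
\begin{proof}
Take $T_h$ and $z_h=(1-w_h)s$ from Lemma~\ref{lem:holes} and its proof, with $s:=\psi-y\ge0$. Then $y+z_h=\psi-w_hs$ belongs to $\U$ and equals $\psi$ on $T_h$. Lemma~\ref{lem:points} provides $g_h\in F_S$ with $S'(g_h)=G_{T_h}$ and
\[
\norm{g_h-f}_*\le\norm{y-u}+\norm{z_h}+\dual{\xi}{G_{T_h}\xi}^{1/2}+h .
\]
Now let $h\to0$ and apply both parts of Lemma~\ref{lem:holes}.
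\end{proof}

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:data} and~\ref{ass:pen} hold. Suppose that $f_\rho\to f$ in $H^{-1}(\Omega)$ and that each $S_\rho$ is G\^ateaux differentiable at $f_\rho$. Then $\{S_\rho'(f_\rho)\}$ has a subsequence that converges in the weak operator topology, and the limit of every such subsequence belongs to $\partial_B^{sw}S(f)$.
\end{theorem}
\begin{proof}
Since $H^{-1}(\Omega)$ and $H^1_0(\Omega)$ are separable Hilbert spaces, the closed unit ball of $\mathcal L(H^{-1}(\Omega),H^1_0(\Omega))$ is compact and metrisable in the weak operator topology. Let $\omega$ be a metric for it. By Lemma~\ref{lem:derivative}, the operators $S_\rho'(f_\rho)=L_{V_\rho}$ lie in this ball, so a convergent subsequence exists.

Let $\varepsilon_\rho$ be the right-hand side of \eqref{eq:key} for $V=V_\rho$ and $y=y_\rho$. Proposition~\ref{prop:energy} shows that $\varepsilon_\rho\to0$. For each $\rho$, Proposition~\ref{prop:key} with $h$ small enough gives a point $g_\rho\in F_S$ such that
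\[
\norm{g_\rho-f}_*\le\varepsilon_\rho+\rho,\qquad\omega\big(S'(g_\rho),S_\rho'(f_\rho)\big)\le\rho .
\]
If $S_\rho'(f_\rho)\WOT L$ along a subsequence, then $g_\rho\to f$ and $S'(g_\rho)\WOT L$ along the same subsequence. This means that $L\in\partial_B^{sw}S(f)$.
\end{proof}

Theorem~\ref{thm:intro} follows by applying Theorem~\ref{thm:main} and Lemma~\ref{lem:derivative} to the penalties \eqref{eq:examples}.

\begin{remark}[Optimal control]
For a local minimiser $\bar f$ of $J(S(\cdot),\cdot)$ over a closed convex set $F_{ad}\subset L^2(\Omega)$, Alphonse and Wachsmuth \cite[Theorem~5.1]{AW} derive the condition
\[
0\in L^*J_y(S(\bar f),\bar f)+J_f(S(\bar f),\bar f)+N_{F_{ad}}(\bar f)\quad\text{for some }L\in\partial_B^{sw}S(\bar f),
\]
where $N_{F_{ad}}$ is the normal cone. Their argument uses the continuity of the obstacle and of the states only to invoke the convergence of $S_\rho(f_\rho)$ and of $S_\rho'(f_\rho)$. By Proposition~\ref{prop:energy} and Theorem~\ref{thm:main}, it therefore applies under Assumption~\ref{ass:data}, with the same hypotheses on $J$.
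\end{remark}

\end{document}
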